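# The Transition Threshold 1/3 for MHD Around Couette Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the incompressible magnetohydrodynamic (MHD) equations on $\mathbb T\times\mathbb R\times\mathbb T$ around Couette flow with a constant spanwise magnetic field. Viscosity and resistivity both equal $\mu\ge0$. Stability is known for $x$-average free Sobolev data of size $\mu^{5/6}$. We describe what happens to much larger analytic perturbations.

A generic three-dimensional perturbation of size $\varepsilon\gtrsim\mu^{1/3}$ changes the mean flow, at a time of order $1/\varepsilon$, by an amount independent of $\varepsilon$ and $\mu$. For $\varepsilon=\mu^\gamma$ with $\gamma>1/3$, every three-dimensional perturbation stays small until its $x$-dependent part has been dissipated. Planar perturbations of size $\delta\mu^{1/3}$ are globally stable. Hence the analytic transition threshold of the 2d MHD equations without a background field is exactly $1/3$, and its sharpness is seen in the energy norm. The proof uses coordinates which flatten the layers created by the nonlinear flow.

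## 1. Introduction

We ask how large a perturbation must be in order to alter the Couette flow of a conducting fluid by an amount of order one. Perturbations of the equilibrium
$$V_s=(y,0,0),\qquad B_s=(0,0,\alpha)$$
on $\mathbb T\times\mathbb R\times\mathbb T$ satisfy
$$
\begin{aligned}
\partial_tV+y\partial_xV+V^ye_1+V\cdot\nabla V+\nabla\Pi&=\mu\Delta V+\alpha\partial_zB+B\cdot\nabla B,\\
\partial_tB+y\partial_xB-B^ye_1+V\cdot\nabla B&=\mu\Delta B+\alpha\partial_zV+B\cdot\nabla V,\\
\nabla\cdot V=\nabla\cdot B&=0 .
\end{aligned}\tag{1.1}
$$
The system is autonomous, and **we prescribe the data $(V_{in},B_{in})$ at time $t=1$**. A solution is *planar* if it is independent of $z$ and $V^z=B^z=0$. Planar solutions solve the 2d MHD equations without a background field, whatever the value of $\alpha$.

Knobel [13] proved that $x$-average free Sobolev data of size $\delta\mu^{\gamma}$ are stable for $\gamma\ge5/6$. He also showed that his energy functional cannot be controlled below this exponent, and the evolution for $\gamma<5/6$ was left open. We show that for analytic data of size $\varepsilon$ this range contains two regimes.

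⋄ *Stability with large gradients.* If $\varepsilon\ll\mu^{1/3}$, the sheared magnetic field is dissipated before it acts on the flow. The current may become as large as $\varepsilon\mu^{-2/3}\gg1$, but the perturbation stays small.

⋄ *Transition.* If $\varepsilon\gtrsim\mu^{1/3}$, the magnetic field reaches size one, and its stress changes the mean velocity by an amount of order one.

### 1.1. Main results

Fix $\lambda>0$ and write
$$\|f\|_{\mathcal G}=\|e^{\lambda|\nabla|}f\|_{L^2},\qquad \|f\|=\|f\|_{L^2}+\|f\|_{L^\infty}.$$
All data are real and divergence free. We denote the $x$-average by $f_=$, the $z$-average by $f_\diamond$ and the average in both variables by $f_{==}$. We set $f_{\neq}=f-f_=$.

Our first result concerns general three-dimensional data.

**Theorem 1 (Three-dimensional estimates).** *There are $\delta_0,c,C>0$, depending only on $\lambda$, with the following property. Let $\alpha\in\mathbb R$, $0\le\mu\le1$ and $\|(V_{in},B_{in})\|_{\mathcal G}\le\varepsilon$. Then (1.1) has a smooth solution for all $t\ge1$ with*
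$$\varepsilon t\,(1+\mu t^3)\le\delta_0. \tag{1.2}$$
*For these times:*

- *Only the streamwise components grow:*
$$\|(V^x,B^x)(t)\|\le C\varepsilon t,\qquad \|(V^y,V^z,B^y,B^z)(t)\|\le C\varepsilon .$$
- *The $x$-dependent modes undergo enhanced dissipation:*
$$\|(V_{\neq},B_{\neq})(t)\|\le C\varepsilon t\,e^{-c\mu^{1/3}t}.$$

*If $\alpha=0$ and $B_{in}=0$, then (1.2) can be replaced by $\varepsilon t\le\delta_0$.*

Let $\varepsilon=\mu^\gamma$ with $\gamma>1/3$, and let $0<4\theta<\gamma-1/3$. Then the perturbation is $o(1)$ up to the time $\mu^{-1/3-\theta}$, and at that time its $x$-dependent part is $O(e^{-c\mu^{-\theta}})$. For planar data we obtain a global result, with no loss in the exponent.

**Theorem 2 (Global stability).** *There are $\delta_1,c,C>0$, depending only on $\lambda$, with the following property. Let $0<\mu\le1$, and let the data be planar with $B_{in}=(\partial_yG_{in},-\partial_xG_{in},0)$ and*
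$$\|(V_{in},B_{in},G_{in})\|_{\mathcal G}\le\varepsilon\le\delta_1\mu^{1/3}.$$
*Then the solution is global and tends to zero in $L^2$. For all $t\ge1$,*
$$\|(V,B)(t)\|\le C\varepsilon\mu^{-1/3},$$
$$\mu^{1/3}\|(V_{\neq},B_{\neq})(t)\|+\|(V^y,B^y)(t)\|\le C\varepsilon\, e^{-c\mu^{1/3}t}.$$

Every $x$-average free planar field has such a potential $G_{in}$. The next result shows that the scale $\mu^{1/3}$ in Theorem 2 and the time $1/\varepsilon$ in Theorem 1 are sharp.

**Theorem 3 (Transition).** *Let $\alpha\ne0$, $0\le\mu\le1$ and $(V_{in},B_{in})=\varepsilon(\bar V,\bar B)$ with $\|(\bar V,\bar B)\|_{\mathcal G}\le1$. Let $\varphi\in C_c^\infty(\mathbb R)$. If $\tau=\varepsilon t\le\delta_0/2$ and $\mu t^3\le1$, then*
$$\|B^x(t)\|_{L^2}=\tau\|\bar B^y_\diamond\|_{L^2}+O(\varepsilon+\tau^2+\tau\mu t^3),\tag{1.3}$$
$$\int V^x(t)\,\varphi(y)=-\frac{\tau^2}{2}\int(\bar B^y_\diamond)^2\varphi'(y)+O(\varepsilon+\tau^3+\tau^2\mu t^3),\tag{1.4}$$
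*with constants depending only on $\lambda,\alpha,\varphi$.*

*In particular, suppose that $\bar B^y_\diamond\not\equiv0$. For every $\Lambda>0$ there are $\tau,c_*,\varepsilon_*>0$ such that, for all $0<\varepsilon\le\varepsilon_*$ and $0\le\mu\le\Lambda\varepsilon^3$,*
$$\|V^x_{==}(\tau/\varepsilon)\|_{L^2}\ge c_*,\qquad\|B^x(\tau/\varepsilon)\|_{L^2}\ge c_* .\tag{1.5}$$

The condition $\bar B^y_\diamond\not\equiv0$ is open and dense. The case $\mu=0$ shows that Couette flow is nonlinearly unstable in ideal MHD, from analytic data to the energy norm.

**Corollary 4 (The threshold).** *Let $\gamma>0$. The quantity $\sup_{t\ge1}\|(V,B)(t)\|_{L^2}$ tends to zero as $\mu\to0$, uniformly over planar data with $\|(V_{in},B_{in},G_{in})\|_{\mathcal G}\le\mu^\gamma$, if and only if $\gamma>1/3$.*

This follows by combining Theorems 2 and 3.

**Remark 1.1.** For planar solutions, $\|B\|_{L^2}^2\le\|G\|_{L^2}\|\Delta G\|_{L^2}$ and $\|G(t)\|_{L^2}\le\|G_{in}\|_{L^2}$. By (1.3), the current $\Delta G$ of the stable solutions in Theorem 2 therefore generically reaches size $\varepsilon\mu^{-2/3}$. At the threshold this is of order $\mu^{-1/3}$.

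**Remark 1.2.** Global stability is proved only for planar data. In three dimensions, $x$-independent modes remain after the time (1.2), and we do not control their later evolution. Theorems 1 and 2 use analyticity in an essential way and make no claim about Sobolev data.

### 1.2. Change of Coordinates

Let
$$\mathcal D=\partial_t+(ye_1+V)\cdot\nabla-\mu\Delta,\qquad\mathcal B=(\alpha e_3+B)\cdot\nabla .$$
The usual moving frame uses the phase $x-ty$. We let the full flow advect and diffuse this phase, and define $X$ and $Y$ by
$$X=x-tY,\qquad \mathcal DX=0,\qquad Y|_{t=1}=y .\tag{1.6}$$
Equivalently, $t(Y-y)$ solves the linear equation $\mathcal D(t(Y-y))=V^x-tV^y$ with zero data. We use $(X,Y,z)$ as coordinates and write
$$y=Y+h(t,X,Y,z).$$

### 1.3. Literature Overview

For 3d MHD around Couette flow, the Sobolev exponent $1$ was obtained by Liss [16] for Diophantine field directions and by Wang, Xu and Zhang [18] for rational ones. The closest work to ours is [13], which treats (1.1) and its planar reduction with exponent $5/6$. The instabilities constructed there amplify the data by a negative power of $\mu$, but they do not reach size one.

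In two dimensions, a constant field parallel to the flow stops the growth of $B$. See [6, 12], the exponent $1/3$ of Wu, Yu and Zhu [20], and [11] for the ideal case. These results rely on Alfvén oscillations, which are absent for the $z$-average of (1.1). For the 2d Navier–Stokes equations, the dependence of the threshold on regularity is studied in [15].

For the 3d Navier–Stokes equations, Bedrossian, Germain and Masmoudi [1] follow Gevrey perturbations up to the time $c/\varepsilon$, provided that $\varepsilon\lesssim\mu^{2/3+}$. The last sentence of Theorem 1 gives this lifespan for analytic data with no relation between $\varepsilon$ and $\mu$. It includes the Euler equations.

The exponent $1/3$ has been predicted in the physics literature for fields wound up by differential rotation. See Spruit [17] and the quasi-linear study of Gilbert, Mason and Tobias [8]. The simulations in [19], in a different geometry, did not reproduce this scaling. To our knowledge it has not been proved before for the full equations.

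We use several known ideas. The coordinates (1.6) extend the mean-flow coordinates of [2, 3] to all modes, and they resemble the isopycnal coordinates of stratified fluids [4, 7]. Our resonance weight is a simpler relative of the one in [2]. The norms combine a decreasing radius of analyticity with the constructions of [5, 14]. The unknown $\chi$ in Section 6 is taken from [13].

### 1.4. Notations and Conventions

We write
$$\partial_Y^t=\partial_Y-t\partial_X,\quad\nabla_t=(\partial_X,\partial_Y^t,\partial_z),\quad\Delta_t=\nabla_t\cdot\nabla_t,\quad\mathcal L=\partial_t-\mu\Delta_t .$$
The frequency dual to $(X,Y,z)$ is $\zeta=(k,\eta,l)$, and $\zeta_t=(k,\eta-kt,l)$. For functions of the new coordinates, the subscripts $=$ and $\neq$ refer to $X$. The symbol $\nabla$ always denotes the physical gradient.

For a normed space $Z$ and a positive function $\omega(t)$, we set $\|f\|_{\omega Z}=\|f/\omega\|_Z$. Inclusions between spaces are meant with uniform constants. Outside Section 6, implicit constants depend only on $\lambda$.

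## 2. Effects and Heuristics

This section only explains the scalings and is not used in the proofs.

### 2.1. The threshold

The shear turns a $z$-independent field $B^y\approx\varepsilon$ into $B^x\approx\varepsilon t$. The Maxwell stress $B^xB^y\approx\varepsilon^2t$ then drives a velocity $V^x\approx\varepsilon^2t^2$. Both fields reach size one at $t\approx1/\varepsilon$, unless enhanced dissipation removes $B$ first, at $t\approx\mu^{-1/3}$. The two times agree when $\varepsilon\approx\mu^{1/3}$.

### 2.2. Why the layers must be flattened

The field varies on the scale $1/t$ in $y$, so $\partial_yB^x\approx\varepsilon t^2$. In the usual frame, terms such as $V^y\partial_yB^x$ therefore carry coefficients as large as $1/\varepsilon$.

Most of their effect is a displacement of the layers $\{X=\text{const}\}$, and the coordinates (1.6) remove it. The remaining transport is tangent to the layers, with coefficients $V^x/t$ and $V^z$ of size $\varepsilon$. Losing one derivative with a coefficient of size $\varepsilon$ is compatible with analyticity for times up to $c/\varepsilon$.

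## 3. Unknowns and Energies

### 3.1. The adapted unknowns

Set
$$H=(H_1,H_2,H_3)=\nabla_th,\qquad J=1+H_2,\qquad a=-H/J.$$
As long as $|H|\le1/2$, the change of coordinates is a diffeomorphism, and
$$dx\,dy\,dz=J\,dX\,dY\,dz,\qquad\nabla Y=e_2+a,\qquad\nabla=\mathcal S\nabla_t,\qquad\mathcal S=I+a\otimes e_2 .$$
In the new coordinates let $v=V+he_1$, $b=B$ and $P=\Pi$. The total velocity is $Ye_1+v$, and (1.6) gives $\mathcal DY=v^x/t$. By the chain rule,
$$\mathcal D=\partial_t+\frac{v^x}{t}\partial_Y+v^z\partial_z-\mu\tilde\Delta,\qquad\tilde\Delta=\Delta_t+2a\cdot\nabla_t\partial_Y^t+|a|^2(\partial_Y^t)^2 .\tag{3.1}$$
Since $x=X+tY$, every vector field $W$ satisfies
$$W\cdot\nabla=\frac1t\big(W^x\partial_Y-(W\cdot\nabla X)\,\partial_Y^t\big)+W^z\partial_z .\tag{3.2}$$

Our main unknowns are
$$p=\mathcal Mv,\quad q=\mathcal Mb,\quad m=\mathcal BX,\qquad\mathcal M=\begin{pmatrix}J&0&0\\-H_1&1&-H_3\\0&0&J\end{pmatrix}.$$
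With $n=\mathcal BY$ we have
$$\mathcal B=m\partial_X+n\partial_Y+(\alpha+b^z)\partial_z,\qquad m+tn=b^x,\qquad Jn=q^y-\alpha H_3 .\tag{3.3}$$

**Lemma 3.1.** *We have $\nabla_t\cdot p=H_1$, $\nabla_t\cdot q=0$, and*
$$
\begin{aligned}
\mathcal Lh&=p^y-p^x/t+F_h,\\
\mathcal Lp&=\alpha\partial_zq-(p^x/t)e_1-\nabla_tP+F_p,\\
\mathcal Lq&=\alpha\partial_zp+Jn\,e_1+F_q,\\
\Delta_tP&=-2\partial_Xp^y+\nabla_t\cdot(F_p-F_he_1).
\end{aligned}\tag{3.4}
$$
*Here $F_h=\mu(\tilde\Delta-\Delta_t)h$ and*
$$F_p=(I-\mathcal{MS})\nabla_tP+\frac{H_1v^x}{t}e_2+\mathcal R(v,b),\qquad F_q=-H_1n\,e_2+\mathcal R(b,v),$$
$$\mathcal R(v,b)=\mathcal M\big[(\mathcal L-\mathcal D)v+(\mathcal B-\alpha\partial_z)b\big]+(\mathcal{LM})v-\alpha(\partial_z\mathcal M)b-2\mu\nabla_t\mathcal M\cdot\nabla_tv .$$
*Moreover,*
$$\mathcal LH_2=-\frac1t\partial_Yp^x-\partial_zp^z+\partial_Y^tF_h,\qquad\alpha\partial_zH_2=-\partial_X(Jm)-\partial_Y(Jn)-\partial_zq^z,\tag{3.5}$$
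$$\mathcal Dm=2\mu\sum_{j\in\{x,y,z\}}\Big[\partial_jb^x\,\partial_Ya_j-(\partial_jm+t\mathcal Ba_j)\,\partial_Y^ta_j+t\,\partial_jb^z\,\partial_za_j\Big],\tag{3.6}$$
*where $\partial_j$ are the physical derivatives.*

*Proof.* The constraints follow from the identity $J\nabla\cdot W=\nabla_t\cdot(\mathcal MW)$ and from $\nabla\cdot v=-\partial_xY=H_1/J$. The equation for $h$ is $\mathcal D(Y+h)=v^y$, written out with (3.1) and $\partial_Yh=H_2+tH_1$.

The system (1.1) reads
$$\mathcal Dv+(v^x/t)e_1+\mathcal S\nabla_tP=\mathcal Bb,\qquad\mathcal Db=\mathcal Bv+ne_1 .$$
Multiplying by $\mathcal M$ and using the product rule gives the equations for $p$ and $q$.

Next, $\partial_Y^t\mathcal L=\mathcal L\partial_Y^t+\partial_X$. Hence $\nabla_t\cdot\mathcal Lp=\partial_X(\mathcal Lh+p^y)$, which gives the pressure equation. Applying $\partial_Y^t$ to the equation for $h$ and to $\alpha H_3=q^y-Jn$, and using the constraints, gives (3.5).

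Finally, the induction equation implies, for any function $f$,
$$\mathcal D\mathcal Bf=\mathcal B\mathcal Df-2\mu\sum_j\partial_jB\cdot\nabla\partial_jf .$$
For $f=X$ this gives $\mathcal Dm=2\mu t\sum_j\partial_jB\cdot\nabla a_j$. We apply (3.2) with $W=\partial_jB$, for which $W\cdot\nabla X=\partial_jm+t\mathcal Ba_j$, and obtain (3.6). ∎

### 3.2. Weights and spaces

Let $\mu>0$ and fix a parameter $T\ge1$. Define
$$\sigma(t)=\begin{cases}t/T,&t\le T,\\(T/t)^{1/2},&t\ge T,\end{cases}\qquad r(t)=\begin{cases}\sqrt\sigma/t,&t\le T,\\ \sigma/t,&t\ge T.\end{cases}$$
Then $\int_1^\infty r\,dt\le4$, and $r\ge1/T$ on $[1,T]$. The resonance rate is
$$\rho(t,\eta)=\max\Big\{\big(1+\big|t-|\eta|/j\big|\big)^{-1}:\ j\in\mathbb N,\ 1\le j\le2|\eta|/t\Big\},$$
with $\max\emptyset=0$. For a large absolute constant $K$, let
$$\Phi(t,\zeta)=\frac\lambda{32}\Big(8-\int_1^tr\Big)|\zeta|+K|\eta|^{3/4}-22\int_0^t\rho(s,\eta)\,ds,$$
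$$A(t,\zeta)=e^{\min(\Phi,R)}\big(\langle\zeta\rangle^2+\mathbf 1_{k\ne0}E(t)\langle\zeta\rangle\big),\qquad E(t)=e^{(\mu^{1/3}t-1)_+/16},$$
$$\Gamma(t,\zeta)=\mu|\zeta_t|^2+r\langle\zeta\rangle+\mu^{1/3}\mathbf 1_{k\ne0},\qquad\varpi(\zeta)=\langle k,l\rangle/\langle\zeta\rangle .$$

The cutoff $R$ makes all our norms finite for smooth solutions. We always work on a bounded time interval, and we choose $R$ so large that
$$\mu|\zeta_t|^2/8\ge-\partial_t\Phi\quad\text{wherever }\Phi\ge R.$$
This is possible because $\Phi$ and $|\partial_t\Phi|$ are $O(\langle\zeta\rangle)$, while $|\zeta_t|\ge|\zeta|/(2t)$. No constant below depends on $R$.

On a time interval $I$ we define
$$\|f\|_{\mathcal X}=\Big\|\sup_IA|\hat f|+\int_I\Gamma A|\hat f|\,dt\Big\|_{L^1_\zeta\cap L^2_\zeta},\qquad\|f\|_{\mathcal N}=\Big\|\int_IA|\hat f|\,dt\Big\|_{L^1_\zeta\cap L^2_\zeta}.$$
Replacing $A$ by $\varpi A$ defines $\mathcal X_\varpi$ and $\mathcal N_\varpi$. Replacing $A$ by $A/\langle\zeta\rangle$ in $\mathcal X$ defines $\mathcal X'$. Thus $\mathcal X\subset\mathcal X_\varpi\subset\mathcal X'$. We use the same notation for nonnegative functions of $(t,\zeta)$ in place of $|\hat f|$.

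The next lemma is proved in Appendix A.

**Lemma 3.2.**

(i) *If $\langle\zeta''\rangle\le\langle\zeta'\rangle$, then*
$$A(\zeta'+\zeta'')\lesssim\langle\zeta''\rangle^{-1}A(\zeta')A(\zeta'').$$
*If also $k''\ne0$, the right side can be multiplied by $E^{-1}+\langle\zeta'\rangle^{-1}$. The weights $\varpi A$ and $A/\langle\zeta\rangle$ are submultiplicative up to a constant.*

(ii) *For $k\ne0$,*
$$\frac{|k|}{|\zeta_t|}\le\begin{cases}2\rho,&|k|t\le2|\eta|,\\2/t,&|k|t>2|\eta|,\end{cases}\qquad\frac{|k|}{|\zeta_t|}\le\frac{2\langle\zeta\rangle}{t},\qquad\varpi\,t|k|\le3|\zeta_t| .$$

(iii) *If $k\ne0$ and $\mu t^3\ge1$, then $\mu^{1/3}\le4(\mu|\zeta_t|^2+\rho)$.*

**Lemma 3.3 (Products).** *The spaces $\mathcal X,\mathcal X_\varpi,\mathcal X'$ are algebras, and $r\mathcal X'\subset\mathcal N$. Moreover,*
$$\|fg\|_{\mathcal N}\lesssim\|f\|_{\mathcal X}\|g\|_{\mathcal N},\qquad\|\mu\nabla_tf\,\nabla_tg\|_{\mathcal N}\lesssim\|f\|_{\mathcal X}\|g\|_{\mathcal X},$$
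$$\|r(\partial_X,\partial_Y,\partial_z)f\|_{\mathcal N}+\|\mu\nabla_t^2f\|_{\mathcal N}\lesssim\|f\|_{\mathcal X}.$$
*The same three bounds hold for $\mathcal X_\varpi$ and $\mathcal N_\varpi$.*

*Proof.* Use Lemma 3.2(i), Young's convolution inequality, and the bounds
$$\Gamma(\zeta'+\zeta'')+\mu|\zeta'_t||\zeta''_t|\lesssim\Gamma(\zeta')+\Gamma(\zeta''),\qquad r\langle\zeta\rangle+\mu|\zeta_t|^2\le\Gamma .$$
In each product, the factor carrying $\Gamma$ or the $\mathcal N$ norm is integrated in time, and the other factor is bounded by its supremum in time. ∎

Consequently, if $\kappa$ is analytic near $0$, $\kappa(0)=0$ and $\|H\|_{\mathcal X}$ is small, then $\kappa(H)$ obeys the same $\mathcal X$ and $\sqrt\sigma\mathcal X$ bounds as $H$. This follows by expanding in power series.

**Lemma 3.4 (Linear estimate).** *Let $I=[t_0,t_1]$. Suppose that $\varrho,f\ge0$ and*
$$\partial_t\varrho+\tfrac34\mu|\zeta_t|^2\varrho\le20\big(\rho+t^{-1}\mathbf 1_{k\ne0}\mathbf 1_{\mu t^3\ge1}\big)\varrho+f .$$
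*Then*
$$\|\varrho\|_{\mathcal X}+\|\rho\varrho\|_{\mathcal N}\lesssim\|A(t_0)\varrho(t_0)\|_{L^1\cap L^2}+\|f\|_{\mathcal N}.$$

*Proof.* By the choice of $R$,
$$\partial_t\log A\le\tfrac18\mu|\zeta_t|^2-\tfrac\lambda{32}r|\zeta|-22\rho+\tfrac1{16}\mu^{1/3}\mathbf 1_{k\ne0}\mathbf 1_{\mu t^3\ge1}.$$
We have $20/t\le\mu^{1/3}/32$ unless $\mu^{1/3}t\le640$. Lemma 3.2(iii) therefore gives
$$\partial_t(A\varrho)+c(\Gamma+\rho)A\varrho\le C\big(r+\mu^{1/3}\mathbf 1_{\mu^{1/3}t\le640}\big)A\varrho+Af .$$
The coefficient on the right has bounded time integral. We apply Gronwall's inequality at each frequency. ∎

At $t=1$ we have $h=0$, $p=V_{in}$, $q=B_{in}$ and $m=B^x_{in}-B^y_{in}$, all evaluated at $(X+Y,Y,z)$. This shear changes $|\zeta|$ by a factor of at most $2$, and $A(1,\zeta)\lesssim e^{\lambda|\zeta|/3}$. By Cauchy–Schwarz, the weighted $L^1\cap L^2$ norms of the data are $O(\varepsilon)$.

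### 3.3. The bootstrap

For $t\le T$, the streamwise components are allowed to grow like $\sigma$, while the other two are smaller at low frequency. We encode this in the spaces of vector fields
$$\mathcal V=\sigma\mathcal X\times(\sigma\mathcal X\cap T^{-1}\mathcal X_\varpi)^2,\qquad\mathcal W=\sigma\mathcal N\times(\sigma\mathcal N\cap T^{-1}\mathcal N_\varpi)^2 .$$
Throughout, $\delta=\varepsilon T$, and $c_0>0$ is a small constant depending on $\lambda$.

**Proposition 3.5.** *On $I=[1,t_1]\subset[1,T]$, let*
$$\mathcal E_1=\|(p,q)\|_{\mathcal V}+\|Tm\|_{\mathcal X}+\|(h,H)\|_{\sqrt\sigma\mathcal X}.$$
*If $\mathcal E_1\le c_0$, then*
$$\mathcal E_1\lesssim\delta+(1+\mu T^3)\mathcal E_1^2,\qquad\|(F_p,F_q)\|_{\mathcal W}+\|F_h\|_{\sigma\mathcal N}\lesssim\mathcal E_1^2 .$$
*If $\alpha=0$ and $B_{in}=0$, the factor $1+\mu T^3$ can be omitted.*

For the data of Theorem 2 we have $B=(\partial_yG,-\partial_xG,0)$ with $\mathcal DG=0$. Let $g$ denote $G$ in the new coordinates. Then
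$$q=(\partial_Y^tg,-\partial_Xg,0),\qquad Jm=\partial_Yg .\tag{3.7}$$

**Proposition 3.6.** *Consider the data of Theorem 2 and let $T=\mu^{-1/3}$. Suppose that $\delta$ is small and that $\mathcal E_1\lesssim\delta$ on $[1,T]$. On $I=[T,t_1]$, let*
$$\mathcal E_2=\|(p,q,h_{\neq})\|_{\sigma\mathcal X}+\|(h,H,Tg)\|_{\mathcal X}+\|p^y\|_{\sigma\mathcal N}.$$
*Then $\mathcal E_2\lesssim\delta$ for $t_1=T$. For any $t_1\ge T$, the bound $\mathcal E_2\le c_0$ implies $\mathcal E_2\lesssim\delta+\mathcal E_2^2$.*

The two propositions are proved in Sections 4 and 5.

*Proof of Theorem 1.* Let $\mu>0$ and let $T$ satisfy (1.2). By the standard Sobolev theory, there is a unique local solution lying in every $H^s$. It continues as long as $\|\nabla(V,B)\|_{L^\infty}$ stays bounded, and $Y-y$ has the same regularity.

The energy $\mathcal E_1$ is continuous in $t_1$ and is $O(\delta)$ at $t_1=1$. Proposition 3.5 and a continuity argument give $\mathcal E_1\lesssim\delta$. This keeps $|H|\le1/2$ and $\|\nabla(V,B)\|_{L^\infty}\lesssim\delta t$, so the solution reaches the time $T$.

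By (4.2) below, $\|(v,b)\|_{\mathcal V}\lesssim\delta$. Since $V=v-he_1$, evaluation at $t=T$ gives the first two bounds.

For the third bound, we use
$$\partial_x=\partial_X-(H_1/J)\partial_Y^t,\qquad tH_1=\partial_Yh_{\neq}-(H_2)_{\neq}.$$
The definition of $A$ gives
$$\|\partial_Xf\|\lesssim E^{-1}\|f\|_{\mathcal X},\qquad\|\partial_Y^tf\|\lesssim t\|f\|_{\mathcal X},\qquad\|tH_1\|\lesssim\delta E^{-1}.\tag{3.8}$$
Hence $\|\partial_x(V,B)\|\lesssim\delta E^{-1}$, and the Poincaré inequality in $x$ gives the claim.

For $\mu=0$ we let $\mu\to0$, after decreasing $\delta_0$. The Lipschitz bound gives uniform $H^s$ bounds on $[1,T]$, and the usual energy estimate for differences gives convergence. ∎

*Proof of Theorem 2.* For $t\le T=\mu^{-1/3}$, Theorem 1 applies. For $t\ge T$, Proposition 3.6 and continuity give a global solution with $\mathcal E_2\lesssim\delta$ on every bounded interval. The bounds on $(V,B)$ and $(V_{\neq},B_{\neq})$ follow as before.

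Next,
$$V^y=p^y+H_1v^x,\qquad B^y=-\partial_Xg+H_1b^x.$$
By (3.8), (5.4) below and Lemma 3.2(ii), both are $O(\delta E^{-1}/T)=O(\varepsilon E^{-1})$.

Finally, $\|B(t)\|\lesssim\delta\sigma(t)\to0$. The average $V^x_=$ solves the heat equation with source $(B^y\partial_yB^x-V^y\partial_yV^x)_=$. This source is $O(\varepsilon\delta tE^{-1})$ in $L^2$, hence integrable in time. Thus $V_=^x\to0$ in $L^2$. ∎

## 4. Three-Dimensional Estimates

We prove Proposition 3.5 and write $\mathcal E=\mathcal E_1$. In this section
$$\sigma/t=1/T\le\sigma,\qquad r=\sqrt\sigma/t,\qquad T^{-1}\mathcal X'=\sqrt\sigma\,r\mathcal X'\subset\sqrt\sigma\mathcal N\subset\mathcal N .$$

### 4.1. Coefficients and transport

The last inequality of Lemma 3.2(ii) gives
$$\|t\partial_Xf\|_{\mathcal X_\varpi}\lesssim\|\nabla_tf\|_{\mathcal X},\qquad\|t\partial_Xf\|_{\mathcal N_\varpi}\lesssim\|\nabla_tf\|_{\mathcal N}.\tag{4.1}$$
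In particular $\|tH_1\|_{\sqrt\sigma\mathcal X_\varpi}\lesssim\mathcal E$. Therefore $H_1\in r\mathcal X'$ and $\|H_1\|_{\mathcal N}\lesssim\mathcal E$.

We say that a matrix $\mathsf K$ is *of class $\mathcal X$* if its entries lie in $\mathcal X$ and $t\mathsf K_{21},t\mathsf K_{31}\in\mathcal X_\varpi$. Class $\mathcal N$ is defined in the same way. By Lemma 3.3 and $\sigma/t=1/T$:

- matrices of class $\mathcal X$ preserve $\mathcal V$ and $\mathcal W$;
- matrices of class $\mathcal N$ map $\mathcal V$ to $\mathcal W$.

For $\mathcal M$, $\mathcal M^{-1}$ and $\mathcal{MS}$, the entries $(2,1)$ and $(3,1)$ are $(-H_1,0)$, $(H_1/J,0)$ and $(-H_1,0)$ respectively. So $\mathcal M-I$, $\mathcal M^{-1}-I$ and $(\mathcal{MS}-I)/\sqrt\sigma$ are of class $\mathcal X$, with norm $O(\mathcal E)$. Together with (3.3), this gives
$$\|(v,b)\|_{\mathcal V}+\|(v^x/t,m,n)\|_{T^{-1}\mathcal X}\lesssim\mathcal E .\tag{4.2}$$

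Thus all first-order coefficients of $\mathcal D-\mathcal L$ and $\mathcal B-\alpha\partial_z$ are $O(\mathcal E)$ in $T^{-1}\mathcal X_\varpi$. Since $\mathcal X'$ is an algebra, these first-order terms map $\mathcal X$ to $T^{-1}\mathcal X'\subset\mathcal N$. Since $T^{-1}\le r$, they also map $\mathcal X_\varpi$ to $\mathcal N_\varpi$. The second-order terms have the form $\mu\kappa(H)\nabla_t^2$ with $\kappa(0)=0$. We conclude that
$$\|(\mathcal D-\mathcal L)f\|_{\mathcal N}+\|(\mathcal B-\alpha\partial_z)f\|_{\mathcal N}\lesssim\mathcal E\|f\|_{\mathcal X},\tag{4.3}$$
and that the same bound holds for $\mathcal X_\varpi$ and $\mathcal N_\varpi$.

### 4.2. Bound on $h$ and $H$

The function $F_h$ is a sum of terms $\mu\kappa(H)\nabla_t^2h$. By Lemma 3.3,
$$\|(F_h,\nabla_tF_h)\|_{\sigma\mathcal N}\lesssim\mathcal E^2 .$$
The equations for $H_1$ and $H_3$ are obtained by applying $\partial_X$ and $\partial_z$ to the equation for $h$. The equation for $H_2$ is in (3.5).

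The operators $\partial_X$ and $\partial_z$ map $\mathcal X_\varpi$ to $\mathcal X'$. Hence all linear terms in the equations for $h$ and $H$ are $O(\|p\|_{\mathcal V})$ in $T^{-1}\mathcal X'\subset\sqrt\sigma\mathcal N$. Since $\sigma$ is increasing, Lemma 3.4 gives
$$\|(h,H)\|_{\sqrt\sigma\mathcal X}+\|\mathcal L(h,H)\|_{\sqrt\sigma\mathcal N}\lesssim\|p\|_{\mathcal V}+\mathcal E^2 .\tag{4.4}$$

By (3.3), $\alpha H_3=q^y-Jn$ is $O(\mathcal E)$ in $T^{-1}\mathcal X_\varpi$. We apply $\partial_X$ and $\partial_z$ to this identity, and we use (3.5) for $H_2$. This gives
$$\|\alpha\partial_zH\|_{T^{-1}\mathcal X'}\lesssim\mathcal E .\tag{4.5}$$

Now apply (4.1) to $\mathcal Lh$ and to $\alpha\partial_zh$, noting that $\nabla_t\mathcal Lh=\mathcal LH+H_1e_2$. It follows that $\mathcal{LM}$ and $\alpha\partial_z\mathcal M$ are of class $\mathcal N$, with norm $O(\mathcal E)$.

### 4.3. Bound on the forcing and the pressure

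The preceding bounds and Lemma 3.3 give
$$\|\mathcal R(v,b)\|_{\mathcal W}+\|\mathcal R(b,v)\|_{\mathcal W}\lesssim\mathcal E^2 .$$
For the part of $\mu\nabla_t\mathcal M\cdot\nabla_tv$ coming from the entry $(2,1)$, we write $\nabla_tH_1\cdot\nabla_tv^x=\nabla_t(tH_1)\cdot\nabla_t(v^x/t)$, and likewise with $b$ in place of $v$.

The terms $H_1v^x/t$ and $H_1n$ are $O(\mathcal E^2)$ in $T^{-1}\mathcal N\subset\sigma\mathcal N\cap T^{-1}\mathcal N_\varpi$. This proves the bound on $F_q$.

We split $\nabla_tP=\nabla_tP_L+\nabla_tP_N$, where
$$\widehat{\nabla_tP_L}=-\frac{2k\,\zeta_t}{|\zeta_t|^2}\,\hat p^y,\qquad\nabla_tP_N=\nabla_t\Delta_t^{-1}\nabla_t\cdot(F_p-F_he_1).\tag{4.6}$$
The operator $\nabla_t\Delta_t^{-1}\nabla_t\cdot$ is bounded on $\mathcal W$. Indeed, its entries $(2,1)$ and $(3,1)$ have symbols of size at most $|k|/|\zeta_t|$, and $T\varpi|k|/|\zeta_t|\le3/\sigma$.

Furthermore, $\sqrt\sigma|k|/|\zeta_t|\le2r\langle\zeta\rangle$, so $\|\sqrt\sigma\,\nabla_tP_L\|_{\mathcal W}\lesssim\mathcal E$. Since $(\mathcal{MS}-I)/\sqrt\sigma$ is of class $\mathcal X$, we obtain
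$$\|F_p\|_{\mathcal W}\lesssim\mathcal E^2+\mathcal E\|F_p\|_{\mathcal W}.$$
For small $c_0$, this yields
$$\|F_p\|_{\mathcal W}+\|\nabla_tP_N\|_{\mathcal W}\lesssim\mathcal E^2 .\tag{4.7}$$

### 4.4. Bound on $m$

We estimate (3.6) in the algebra $\mathcal X'$. The physical gradient maps $\mathcal X$ to $t\mathcal X'$. So the following norms are $O(\mathcal E)$:
$$\|\nabla b^x\|_{t\sigma\mathcal X'},\qquad\|\nabla m\|_{\sigma\mathcal X'},\qquad\|\partial_Y^ta\|_{t\mathcal X'},\qquad\|(\partial_Ya,\partial_za)\|_{\mathcal X'} .$$
By (4.5) and Section 4.1, we also have $\|t\mathcal Ba\|_{\sigma\mathcal X'}\lesssim\mathcal E$. Finally,
$$\frac{|\zeta_t|}{\sigma\langle\zeta\rangle}\le\frac1\sigma+T\varpi ,$$
so $\|\nabla b^z\|_{\sigma\mathcal X'}\lesssim\mathcal E$.

Each term of (3.6) is therefore $O(\mathcal E^2)$ in
$$\mu t\sigma\mathcal X'\subset\mu T\mathcal X'\subset\mu T^2\mathcal N.$$
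With (4.3) and Lemma 3.4, we obtain
$$\|Tm\|_{\mathcal X}\lesssim\delta+(1+\mu T^3)\mathcal E^2=:\mathcal Z .\tag{4.8}$$
This is the only place where the factor $\mu T^3$ appears. If $\alpha=0$ and $B_{in}=0$, then $m=0$.

### 4.5. Bound on $p$ and $q$

For $j\in\{x,y,z\}$ let
$$\varrho_j=(|\hat p^j|^2+|\hat q^j|^2)^{1/2},\qquad f_j=|\hat F_p^j|+|\hat F_q^j|+|(\widehat{\nabla_tP_N})^j| .$$
The coupling through $\alpha\partial_z$ is skew-adjoint and does not affect $\varrho_j$. From (3.4), (4.6) and $Jn=(q^x-Jm)/t$, we get
$$
\begin{aligned}
(\partial_t+\mu|\zeta_t|^2)\varrho_y&\le4\rho\,\varrho_y+f_y,\\
(\partial_t+\mu|\zeta_t|^2)\varrho_z&\le\frac{2|kl|}{|\zeta_t|^2}\varrho_y+f_z,\\
(\partial_t+\mu|\zeta_t|^2)\varrho_x&\le\frac{\varrho_x}{t}+\frac{|\widehat{Jm}|}{t}+\frac{2k^2}{|\zeta_t|^2}\varrho_y+f_x .
\end{aligned}
$$
In the first line, the coefficient $2k(\eta-kt)/|\zeta_t|^2$ is positive only when $|k|t<|\eta|$. In that case Lemma 3.2(ii) bounds it by $4\rho$.

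We apply Lemma 3.4 to $\varrho_y/\sigma$ and to $T\varpi\varrho_y$. Both are $O(\mathcal Z)$ in $\mathcal X$. Since
$$\int_{\mathbb R}\frac{k^2+|kl|}{|\zeta_t|^2}\,dt\le2\pi,\tag{4.9}$$
the same bounds follow for $\varrho_z$.

For $\varrho_x$, division by $\sigma=t/T$ removes the term $\varrho_x/t$. Moreover, $\|Jm/t\|_{\sigma\mathcal N}\lesssim\|Tm\|_{\mathcal X}$, because $t^{-2}$ is integrable. Thus $\|(p,q)\|_{\mathcal V}\lesssim\mathcal Z$. With (4.4) and (4.8), this proves Proposition 3.5. ∎

## 5. Long-Time Planar Estimates

We prove Proposition 3.6 and write $\mathcal E=\mathcal E_2$. Now $t\ge T=\mu^{-1/3}$ and $l=0$, and
$$r=\sigma/t,\qquad\partial_t\log(1/\sigma)=\frac1{2t},\qquad\frac1t\le\frac1T\le\Gamma\quad\text{for }k\ne0 .$$
On $[1,T]$, the equation $\mathcal Dg=0$, (4.3) and Lemma 3.4 give $\|Tg\|_{\mathcal X}\lesssim\delta$. Since $\sigma(T)=1$, all weighted data at time $T$ are $O(\delta)$.

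On $I$, Lemma 3.3 and (3.1) give
$$\|(v,b)\|_{\sigma\mathcal X}\lesssim\mathcal E,\qquad\|(\mathcal D-\mathcal L)f\|_{\mathcal N}\lesssim\mathcal E\|f\|_{\mathcal X}.\tag{5.1}$$

### 5.1. The magnetic interaction

**Lemma 5.1.** *For planar $f$,*
$$\|t^{-1}\partial_Yg\,\nabla_tf\|_{\sigma\mathcal N}\lesssim\mathcal E\|f\|_{\sigma\mathcal X}.$$

*Proof.* By (3.7), $|\hat q|=|\zeta_t||\hat g|$, and hence $|\eta||\hat g|\le\langle\zeta\rangle|\hat q|$. So both $\partial_Yg$ and $\nabla_tf_=$ lie in $\sigma\mathcal X'$. Their product divided by $t$ lies in $\sigma r\mathcal X'\subset\sigma\mathcal N$.

For $f_{\neq}$, let $\zeta'$ be the frequency of $g$ and $\zeta''$ that of $f$, so that $k''\ne0$. Since $\|Tg\|_{\mathcal X}\le\mathcal E$, it suffices to show that
$$\frac{A(\zeta'+\zeta'')}{A(\zeta')A(\zeta'')}\,\frac{|\eta'||\zeta''_t|}{tT}\lesssim\Gamma(\zeta')+\Gamma(\zeta'').$$
If $\langle\zeta'\rangle\le\langle\zeta''\rangle$, Lemma 3.2(i) bounds the left side by a multiple of
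$$\frac{|\zeta_t''|}{tT}\le\mu|\zeta''_t|^2+\frac{T}{t^2}\le\Gamma(\zeta'').$$
Otherwise, we use the second part of Lemma 3.2(i) and $|\zeta''_t|\le2t\langle\zeta''\rangle$. The left side is then bounded by a multiple of
$$T^{-1}\big(E^{-1}\langle\zeta'\rangle+1\big).$$
This suffices, because $T^{-1}E^{-1}\lesssim r$ and $T^{-1}\le\Gamma(\zeta'')$. ∎

By (3.2) and (3.7),
$$\mathcal Bb=\frac{b^x}{t}\partial_Yb-\frac1{Jt}\partial_Yg\,\partial_Y^tb .$$
Hence $\|\mathcal Bb\|_{\sigma\mathcal N}\lesssim\mathcal E^2$.

### 5.2. Bound on $g$ and $q$

We have
$$\mathcal Lg=F_g:=-\frac{v^x}{t}\partial_Yg+\mu(\tilde\Delta-\Delta_t)g.$$
By (5.1) and Lemma 3.4, $\|Tg\|_{\mathcal X}\lesssim\delta+\mathcal E^2$.

In $\nabla_tF_g$, the term $t^{-1}\nabla_tv^x\,\partial_Yg$ is covered by Lemma 5.1. The other terms are covered by Lemma 3.3, since $\nabla_tg\in\sigma\mathcal X$. Thus $\|\nabla_tF_g\|_{\sigma\mathcal N}\lesssim\mathcal E^2$.

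The function $\varrho=|\zeta_t||\hat g|/\sigma$ satisfies
$$(\partial_t+\mu|\zeta_t|^2)\varrho\le\Big(\frac{|k|}{|\zeta_t|}+\frac1{2t}\Big)\varrho+\frac{|\widehat{\nabla_tF_g}|}{\sigma}.$$
For $k\ne0$, Lemma 3.4 applies directly. For $k=0$ we use
$$\frac{\varrho}{2t}\le\frac14\mu\eta^2\varrho+\frac{|\eta|}{2}\Big(\frac\mu t\Big)^{1/2}\mathbf 1_{\mu\eta^2t\le2}\,|T\hat g| .$$
The coefficient of $|T\hat g|$ has time integral at most $\sqrt2$. Therefore
$$\|Tg\|_{\mathcal X}+\|q\|_{\sigma\mathcal X}\lesssim\delta+\mathcal E^2 .\tag{5.2}$$

### 5.3. Bound on the forcing

As before, $\|(F_h,\nabla_tF_h)\|_{\mathcal N}\lesssim\mathcal E^2$. The nonzero modes of $F_h$ obey a better bound. To see this, write
$$\kappa(H)\nabla_t^2h=\kappa(H)\nabla_t^2h_{\neq}+\big(\kappa(H)-\kappa(H_=)\big)\nabla_tH_=+\kappa(H_=)\nabla_tH_= .$$
The last term is independent of $X$. The difference in the middle term is a linear combination of the components of $H_{\neq}=\nabla_th_{\neq}$, with coefficients analytic in $(H,H_=)$. Lemma 3.3 gives
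$$\|(F_h)_{\neq}\|_{\sigma\mathcal N}\lesssim\mathcal E^2.$$

Using the constraint on $p$, we have
$$\mathcal LH_1=\frac1t(\partial_Yp^y-\partial_Xh)+\partial_XF_h,\qquad\mathcal Lh_==-\frac{p^x_=}{t}+(F_h)_= .$$
With (3.5) and Lemma 3.4, it follows that
$$\|(h_=,H)\|_{\mathcal X}+\|\mathcal LH\|_{\mathcal N}\lesssim\delta+\|(p,h_{\neq})\|_{\sigma\mathcal X}+\mathcal E^2,\qquad\|\mathcal LH\|_{\mathcal N}\lesssim\mathcal E .\tag{5.3}$$

Since $H_1$ has zero $X$-average, $\|H_1/t\|_{\mathcal N}\lesssim\mathcal E$. The formula for $F_p$ and the pressure equation now give
$$\|F_p\|_{\sigma\mathcal N}\lesssim\mathcal E^2+\mathcal E\|\nabla_tP\|_{\sigma\mathcal N},\qquad\|\nabla_tP\|_{\sigma\mathcal N}\lesssim\|(p^y,F_p,(F_h)_{\neq})\|_{\sigma\mathcal N}.$$
Hence $\|(F_p,\nabla_tP_N)\|_{\sigma\mathcal N}\lesssim\mathcal E^2$.

### 5.4. Bound on $p$ and $h$

For $k=0$ we have $p^y_==0$ and $\mathcal Lp^x_==-p^x_=/t+(F^x_p)_=$. The damping $1/t$ dominates the growth rate $1/(2t)$ of $1/\sigma$. So $\|p_=\|_{\sigma\mathcal X}\lesssim\delta+\mathcal E^2$.

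For $k\ne0$, the constraint $k\hat p^x+(\eta-kt)\hat p^y=k\hat h$ gives
$$|\hat p^y|\le\frac{2|k|}{|\zeta_t|}\big(|\hat p|+|\hat h|\big)\le4\Big(\rho+\frac1t\Big)\big(|\hat p|+|\hat h|\big).\tag{5.4}$$
Let $\varrho=(|\hat p|+|\hat h|)/\sigma$. Since $|\widehat{\nabla_tP_L}|\le2|\hat p^y|$, the system (3.4) yields
$$(\partial_t+\mu|\zeta_t|^2)\varrho\le\Big(12\rho+\frac{14}t\Big)\varrho+\frac{|\hat F_p|+|\widehat{\nabla_tP_N}|+|\hat F_h|}{\sigma}.$$
Lemma 3.4 bounds $\|\varrho\|_{\mathcal X}+\|\rho\varrho\|_{\mathcal N}$ by a multiple of $\delta+\mathcal E^2$. By (5.4), the same bound holds for $\|p^y\|_{\sigma\mathcal N}$. With (5.2) and (5.3), this proves Proposition 3.6. ∎

## 6. Nonlinear Growth of the Mean Flow

We prove Theorem 3. It suffices to treat $\mu>0$, since the estimates pass to the limit $\mu\to0$.

Let $T$ be the time in the statement, so that $\delta=\varepsilon T=\tau$ and $\mu T^3\le1$. Constants may now depend on $\alpha$ and $\varphi$. For functions, $O(\cdot)$ refers to the $L^2$ norm, uniformly in $t\in[1,T]$.

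Proposition 3.5 gives $\mathcal E_1\lesssim\delta$ and
$$\Big\|\int_1^T\langle\zeta\rangle\big(|\hat F_p|+|\hat F_q|+|\hat F_h|\big)dt\Big\|_{L^2}\lesssim\delta^2,\qquad\Big\|\int_1^T|\hat F_q^y|\,dt\Big\|_{L^2}\lesssim\varepsilon\delta .\tag{6.1}$$
Let $w=p-he_1$. Then $\nabla_t\cdot w=0$, and (3.3)–(3.4) become
$$
\begin{aligned}
\mathcal Lw&=\alpha\partial_zq-w^ye_1-\nabla_tP+F_p-F_he_1,\\
\mathcal Lq&=\alpha\partial_zw+q^ye_1+F_q .
\end{aligned}\tag{6.2}
$$
This is the linearized MHD system with a small forcing. The physical fields satisfy
$$V^x=w^x+O(\delta^2),\qquad B^x=q^x+O(\delta^2),\qquad B^y=q^y+O(\varepsilon\delta),\qquad V^y,\ q^y=O(\varepsilon).\tag{6.3}$$

### 6.1. The $z$-dependent modes

On the modes $l\ne0$, set $\chi=w^x+(\alpha\partial_z)^{-1}q^y$. Then
$$\mathcal L\chi=\alpha\partial_zq^x-\partial_XP+F_p^x-F_h+(\alpha\partial_z)^{-1}F_q^y,\qquad\mathcal Lq^x=\alpha\partial_z\chi+F_q^x .$$
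By (4.6), (4.9) and (6.1), the time integral of $|\widehat{\partial_XP}|$ is $O(\varepsilon+\delta^2)$ in $L^2_\zeta$. The coupling is skew-adjoint, so $(\chi,q^x)=O(\varepsilon+\delta^2)$. Thus $w^x$ and $q^x$ are $O(\varepsilon+\delta^2)$ on these modes.

### 6.2. The $z$-average

The function $\Omega=\partial_Y^tw^x_\diamond-\partial_Xw^y_\diamond$ solves
$$\mathcal L\Omega=\big(\partial_Y^t(F_p^x-F_h)-\partial_XF_p^y\big)_\diamond .$$
We have $|\hat w^x_\diamond|\le|\hat\Omega|/|\zeta_t|$, and $|\zeta_s|\le2\langle\zeta\rangle|\zeta_t|$ for $1\le s\le t$. Duhamel's formula and (6.1) give $w^x_\diamond=O(\varepsilon+\delta^2)$.

Let $\beta(X,Y)=\bar B^y_\diamond(X+Y,Y)$. On $[1,T]$, the propagator of $\mathcal L$ changes $\beta$ by $O(\mu T^3)$. We integrate the equations
$$\mathcal Lq^y_\diamond=(F_q^y)_\diamond,\qquad\mathcal Lq^x_\diamond=q^y_\diamond+(F^x_q)_\diamond.$$
With $\mathfrak e=\varepsilon+\delta^2+\delta\mu T^3$, we obtain
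$$q^y_\diamond=\varepsilon\beta+O(\varepsilon\delta+\varepsilon\mu T^3),\qquad q^x_\diamond=\varepsilon t\beta+O(\mathfrak e).$$
Combining this with (6.3) and Section 6.1 gives
$$V^x=O(\varepsilon+\delta^2),\qquad b^x=\varepsilon t\beta+O(\mathfrak e).\tag{6.4}$$
Since $\|J-1\|_{L^\infty}\lesssim\delta$, this proves (1.3).

### 6.3. The mean momentum

The $(x,z)$-average of $V^y$ vanishes. Testing (1.1) with $\varphi(y)e_1$ therefore gives
$$\frac{d}{dt}\int V^x\varphi=\int(V^xV^y-B^xB^y)\varphi'+\mu\int V^x\varphi'' .$$
By (6.3) and (6.4), the Reynolds stress contributes $O(\varepsilon\mathfrak e)$.

For the Maxwell stress we change coordinates, using $\|J\varphi'(Y+h)-\varphi'(Y)\|_{L^\infty}\lesssim\delta$. Since $\beta$ is independent of $z$,
$$\int B^xB^y\varphi'=\varepsilon t\int\beta\,q^y_\diamond\,\varphi'(Y)+O(\varepsilon\mathfrak e)=\varepsilon^2t\int(\bar B^y_\diamond)^2\varphi'+O(\varepsilon\mathfrak e).$$

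We integrate over $[1,T]$. The errors above contribute $O(\delta\mathfrak e)$, the viscous term contributes $O(\mu T(\varepsilon+\delta^2))$, and the data contribute $O(\varepsilon)$. All three are $O(\varepsilon+\delta^3+\delta^2\mu T^3)$. This proves (1.4).

Finally, suppose that $\bar B^y_\diamond\not\equiv0$. Then $y\mapsto\int(\bar B^y_\diamond)^2dx$ is integrable and not identically zero, so it is not constant. We choose $\varphi$ with $\int(\bar B^y_\diamond)^2\varphi'\ne0$.

If $\mu\le\Lambda\varepsilon^3$ and $t=\tau/\varepsilon$, then $\mu t^3\le\Lambda\tau^3$. We fix $\tau$ small, and then $\varepsilon_*$ small, so that the errors in (1.3) and (1.4) are at most half of the main terms. The left side of (1.4) depends only on $V^x_{==}$, so (1.5) follows. ∎

## Appendix A. Properties of the Weights

Let $\Theta(t,\eta)=\int_0^t\rho(s,\eta)\,ds$. This function is even in $\eta$ and vanishes at $\eta=0$.

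**Lemma A.1.** *Uniformly in $t>0$, we have $|\Theta(t,\eta)-\Theta(t,\xi)|\le C|\eta-\xi|^{3/4}$.*

*Proof.* Let $\xi>0$, and let $\mathcal I\subset[t/2,t]$ be an interval. On $\mathcal I$,
$$\rho(\cdot,\xi)\le\min\big(1,\operatorname{dist}(\cdot,S)^{-1/2}\big),\qquad S=\{\xi/j:1\le j\le4\xi/t\}.$$
The set $\{\operatorname{dist}(\cdot,S)\le s\}$ has measure at most $8s\xi/t$. Hence
$$\int_{\mathcal I}\rho(s,\xi)\,ds\lesssim\min\Big(|\mathcal I|,\big(\xi|\mathcal I|/t\big)^{1/2}\Big)\le|\mathcal I|^{3/4}(\xi/t)^{1/4},\tag{A.1}$$
and the integral vanishes if $t>4\xi$. Summing over dyadic intervals gives $\Theta(t,\xi)\lesssim\xi^{3/4}$. This proves the lemma when $0\le\xi\le\eta/2$.

Now let $\theta=\xi/\eta\in[1/2,1)$. From the definition of $\rho$,
$$\rho(s,\eta)\le\rho(\theta s,\xi)\le\theta^{-1}\rho(s,\eta).$$
Therefore $\theta\,\Theta(t,\eta)\le\Theta(\theta t,\xi)\le\Theta(t,\eta)$, and
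$$|\Theta(t,\eta)-\Theta(\theta t,\xi)|\lesssim(1-\theta)\eta^{3/4}\le(\eta-\xi)^{3/4}.$$
It remains to bound the integral of $\rho(\cdot,\xi)$ over $[\theta t,t]$. We may assume $t\le4\xi$, and then (A.1) bounds it by $C(\eta-\xi)^{3/4}$. ∎

*Proof of Lemma 3.2.*

(i) For $|\eta''|\le|\eta'|$, concavity gives
$$|\eta'+\eta''|^{3/4}\le|\eta'|^{3/4}+\tfrac34|\eta''|^{3/4}.$$
By Lemma A.1, the function $K|\eta|^{3/4}-22\Theta(t,\eta)$ is therefore nonnegative and subadditive for large $K$. Hence so are $\Phi$ and $\min(\Phi,R)$.

It remains to treat the factor $\mathfrak a(\zeta)=\langle\zeta\rangle^2+\mathbf 1_{k\ne0}E\langle\zeta\rangle$. Let $\langle\zeta''\rangle\le\langle\zeta'\rangle$. If $k''=0$, then $\mathfrak a(\zeta'+\zeta'')\le4\mathfrak a(\zeta')$ and $\mathfrak a(\zeta'')=\langle\zeta''\rangle^2$. If $k''\ne0$, then
$$\mathfrak a(\zeta'+\zeta'')\le4\langle\zeta'\rangle^2+2E\langle\zeta'\rangle,\qquad\mathfrak a(\zeta')\mathfrak a(\zeta'')\ge\langle\zeta'\rangle^2E\langle\zeta''\rangle .$$
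This proves the bounds on $A$. The last claim holds because $\langle k,l\rangle$ and $\langle\zeta\rangle+\mathbf 1_{k\ne0}E$ are submultiplicative up to a constant.

(ii) Let $s=t-\eta/k$, so that $|k|/|\zeta_t|\le\langle s\rangle^{-1}$. If $|k|t\le2|\eta|$, then $\rho\ge(1+|s|)^{-1}$. Otherwise $|s|\ge t/2$. This gives the first inequality. The other two follow from $t|k|\le|\eta|+|\zeta_t|$, together with $|\zeta_t|\ge1$ and $\varpi|\eta|\le\langle k,l\rangle\le\sqrt2|\zeta_t|$.

(iii) If $|s|\ge\mu^{-1/3}/2$, then $\mu|\zeta_t|^2\ge\mu^{1/3}/4$. Otherwise $|s|\le t/2$, so $|k|t\le2|\eta|$ and $\rho\ge(1+\mu^{-1/3}/2)^{-1}\ge\tfrac23\mu^{1/3}$. ∎
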